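\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\ver}{\mathrm{ver}}
\newcommand{\hor}{\mathrm{hor}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Ricci measure by perturbation]
{Ricci measure by perturbation of a conformal connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lott proved that Alexandrov surfaces, manifolds glued along their
boundaries and families of cones have tame Levi-Civita connections, and
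he computed their Ricci measures. We deduce all three results from one
local perturbation statement, which rests on the associativity of
complex multiplication. For families of cones, a single estimate on the
connection replaces the curvature computation.
\end{abstract}

\maketitle

\section{Introduction} \label{sect1}

The Ricci tensor is quadratic in the Christoffel symbols, so it defines
a distribution when these are square integrable. That condition already
fails at the tip of a two-dimensional cone. Lott \cite{Lott} gave a
definition which detects the tip, by testing the Bochner formula on
vector-valued half-densities.

Let $\nabla$ be a measurable torsion-free connection on a manifold $M$.
Call a compactly supported Lipschitz vector-valued half-density a
{\em test field}. For test fields $V$ and $W$, put
\begin{equation} \label{Q}
q(V,W) = \tr(\nabla V) \tr(\nabla W) - \tr(\nabla V \circ \nabla W),
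\qquad Q(V,W) = \int_M q(V,W).
\end{equation}
One says that $\nabla$ is {\em tame} if the density $q(V,W)$ is always
integrable. A tensor-valued Radon measure $\cR$ satisfying
$Q(V,W) = \int_M \langle V, \cR W \rangle$ for all test fields is the
{\em Ricci measure} of $\nabla$.

Our purpose is to give a simpler proof of the following result
\cite[Proposition 1.4]{Lott}, including the explicit formulas of
\cite[Subsections 4.1--4.3]{Lott}.

\begin{proposition}[Lott] \label{main}
Each of the following spaces has a tame Levi-Civita connection, with a
Ricci measure given by the indicated formula.
\begin{enumerate}
\item A surface of bounded integral curvature, in particular an
Alexandrov surface: formula \eqref{surfaceQ}.
\item Two Riemannian manifolds glued by an isometry of their
boundaries: formula \eqref{glueQ}.
\item A family of cones of dimension $n \ge 2$, with any exponent
$\alpha < 1$: formulas \eqref{coneQ2} and \eqref{coneQn}.
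\end{enumerate}
\end{proposition}

The idea is to view the Christoffel symbols $\Gamma$ as a commutative
product on $\R^{\dim M}$. The quadratic part of the Ricci tensor is then
the trace of the associator of this product. For a conformal metric
$e^{2\phi}|dx|^2$ in two variables, the product $G_\phi$ is a multiple of
complex multiplication, so its associator is zero. It follows that
$\Gamma = G_\phi + E$ has a Ricci measure whenever $\Delta\phi$ is a
measure, $E$ has bounded variation and $|E|(|E|+|d\phi|)$ is integrable.
Moreover, the singular part of the measure is linear in $\phi$ and $E$.
This is Proposition \ref{criterion}, and it covers all three cases.
Surfaces have $E = 0$. Glued manifolds and cones of dimension greater
than two have $\phi = 0$. Families of two-dimensional cones use both
terms.

The main saving is in the third case. In \cite{Lott} one treats a single
cone first, lists the Christoffel symbols of a family in a gauge adapted
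to a fiber, checks tameness from the list, computes the curvature of the
horizontal distribution, and applies O'Neill's formulas at the level of
measures. Here these steps are replaced by the Leibniz rule in Koszul's
formula, which shows that $E$ blows up more slowly than the inverse
distance to the vertices. Tameness, the local integrability of the
classical Ricci tensor and the singular term all follow from that
estimate.

Several ingredients come from earlier work. The expansion
\eqref{expansion} is a pointwise form of the one in
\cite[Section 3]{Lott}, and the vanishing of its quadratic term in
isothermal coordinates is observed in \cite[Subsection 4.1]{Lott}.
Geroch and Traschen \cite{GT} studied distributional curvature for
square integrable connections. Garfinkle \cite{Garfinkle} asked only
that the connection and the quadratic term of its curvature be
integrable, and thereby treated a flat cone. The jump computation for
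glued manifolds goes back to the junction conditions of Israel
\cite{Israel}, and ours is essentially the one in \cite{Lott}. Fursaev
and Solodukhin \cite{FS} found delta terms along conical strata by
smoothing, and Traschen \cite{Traschen} isolated such singularities in a
two-dimensional conformal factor. Splitting off a model term from the
Christoffel symbols is also familiar for K\"ahler cone metrics; see
\cite[Remark 2.7]{deBorbon}. The link between curvature and
associativity is standard for Frobenius manifolds \cite{Dubrovin}.

Section \ref{sect2} fixes notation. In Section \ref{sect3} we prove the
perturbation statement, and in Section \ref{sect4} we apply it to the
three cases. No result of \cite{Lott} is assumed.

\section{Background} \label{sect2}

Let $M$ be a $C^{1,1}$-manifold of dimension $m$, and let
$z^1, \ldots, z^m$ be coordinates on a chart $U$. Repeated indices are
summed, and norms are Euclidean norms in the chart. A test field
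supported in $U$ has the form $V = v \sqrt{|dz|}$, where
$v : U \to \R^m$ is Lipschitz with compact support.

A measurable torsion-free connection is described on $U$ by a measurable
family of symmetric products
$\Gamma(u,v) = \Gamma^i_{jk} u^j v^k \partial_i$. Write
\[
\Gamma_v = \Gamma(v, \cdot), \qquad t(v) = t_k v^k = \tr \Gamma_v.
\]
The covariant derivative of $V$ is $\sqrt{|dz|}$ times the matrix
\begin{equation} \label{nabla}
\nabla v = Dv + \Gamma_v - \tfrac12 \, v \otimes t,
\end{equation}
where $Dv$ is the Jacobian and $v \otimes t$ sends $u$ to $t(u)v$. The
last term accounts for the half-density. If a metric is smooth off a
closed null set, its Levi-Civita connection means the usual one on the
complement of that set.

In a chart, a Ricci measure is a symmetric matrix of signed Radon
measures such that
\[
Q(V,W) = \int_U v^j w^k \, d\cR_{jk}.
\]
These measures are determined by $Q$, so those of different charts fit
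together. The density $q$ is local, symmetric and bilinear. By a
partition of unity and polarization, it is therefore enough to prove
tameness, or a formula for $Q$, when $V = W$ is supported in one chart
of a convenient atlas.

A locally integrable function belongs to $BV_{loc}$ if its first
distributional derivatives are Radon measures. We need two elementary
examples. Both are verified by integrating by parts along lines parallel
to the coordinate axes.
\begin{enumerate}
\item[(A)] Let $s$ be one of the coordinates. Suppose that $f$ is smooth
up to $\{s=0\}$ from each side, with one-sided limits $f_\pm$. Then
$f \in BV_{loc}$, and the singular part of $df$ is
$(f_+ - f_-) \, \delta(s) \, ds$.
\item[(B)] Suppose that $f$ is smooth off a coordinate subspace of
codimension at least two, and that $f$ and its pointwise gradient are
locally integrable on $U$. Then $f \in W^{1,1}_{loc}(U)$, because almost
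all of the lines miss the subspace.
\end{enumerate}

\section{Existence of the Ricci measure} \label{sect3}

Subsection \ref{subsect3.1} separates $q$ into parts that are linear and
quadratic in the connection. Subsection \ref{subsect3.2} contains the
perturbation statement. Subsection \ref{subsect3.3}, which is not needed
for Proposition \ref{main}, recovers two general results of \cite{Lott}.

\subsection{The integrand} \label{subsect3.1}

Define quadratic forms in a constant vector $v$ by
\begin{equation} \label{LP}
L(\Gamma)(v,v) = \Div \big( \Gamma(v,v) \big) - \partial_v \big( t(v) \big),
\qquad
P(\Gamma)(v,v) = \tr \big( \Gamma_{\Gamma(v,v)} - \Gamma_v^2 \big).
\end{equation}
The first is linear in $\Gamma$, and is a distribution when
$\Gamma \in L^1_{loc}$. The second is defined pointwise and vanishes if
the product $\Gamma$ is associative. For smooth $\Gamma$, the sum
$L(\Gamma) + P(\Gamma)$ is the usual coordinate expression for the
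symmetric part of the Ricci tensor.

\begin{proposition} \label{basic}
If $\Gamma$ and $P(\Gamma)$ are locally integrable on $U$, then $\nabla$
is tame on $U$. If in addition $L(\Gamma)$ is a Radon measure, then
$L(\Gamma) + P(\Gamma)$ is the Ricci measure.
\end{proposition}
\begin{proof}
Write \eqref{nabla} as $\nabla v = Dv + N$. Then
\begin{gather*}
\tr N = \tfrac12 t(v), \qquad
\tr (N^2) = \tr (\Gamma_v^2) - t(\Gamma(v,v)) + \tfrac14 t(v)^2, \\
\tr (Dv \, N) = \Gamma^i_{jk} v^k \partial_i v^j
- \tfrac12 t_k v^i \partial_i v^k.
\end{gather*}
Hence, for any measurable $\Gamma$, we have almost everywhere
\begin{align} \label{expansion}
q(V,V) = {} &
\big[ \partial_i v^i \, \partial_j v^j - \partial_i v^j \, \partial_j v^i \big] \\
& + \big[ t_k \, \partial_i (v^i v^k)
- \Gamma^i_{jk} \, \partial_i (v^j v^k) \big] + P(\Gamma)(v,v). \notag
\end{align}
This is bounded by a multiple of $1 + |\Gamma| + |P(\Gamma)|$ on the
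support of $v$, which proves tameness.

If $v$ is smooth, the first bracket is the divergence
$\partial_i (v^i \partial_j v^j - v^j \partial_j v^i)$, and the integral
of the second is the pairing of $L(\Gamma)$ with $v \otimes v$. Thus
\begin{equation} \label{distribution}
Q(V,V) = \big\langle L(\Gamma) + P(\Gamma), \, v \otimes v \big\rangle.
\end{equation}
If $v$ is Lipschitz, its mollifications converge uniformly, and their
derivatives converge boundedly almost everywhere. The left side of
\eqref{distribution} passes to the limit by dominated convergence. The
right side does so when $L(\Gamma)$ is a measure.
\end{proof}

\subsection{Perturbations of a conformal connection} \label{subsect3.2}

Split the coordinates as $z = (x,y) \in \R^n \times \R^{m-n}$, and
vectors as $u = u' + u''$. For a function $\phi$ of $x$, the Christoffel
symbols of $e^{2\phi} |dx|^2 + |dy|^2$ are
\begin{equation} \label{G}
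G_\phi(u,v) = d\phi(u) \, v' + d\phi(v) \, u' - (u' \cdot v') \grad \phi,
\end{equation}
with $\grad$ the Euclidean gradient.

\begin{proposition} \label{criterion}
Suppose that $\Gamma = G_\phi + E$ on $U$, where
\begin{enumerate}
\item either $\phi = 0$, or $n = 2$ and $\phi \in W^{1,1}_{loc}(U)$ is a
function of $x$ for which $\Delta \phi$ is a Radon measure on $U$;
\item $E \in BV_{loc}(U)$ and $|E| \, (|E| + |d\phi|) \in L^1_{loc}(U)$.
\end{enumerate}
Then $\nabla$ is tame on $U$ and has the Ricci measure
\begin{equation} \label{formula}
\cR = - (\Delta \phi) \, |dx|^2 + L(E) + P(\Gamma).
\end{equation}
The term $P(\Gamma)$ is locally integrable, and is zero if $E = 0$.
\end{proposition}
\begin{proof}
We claim that $P(G_\phi) = 0$ and $L(G_\phi) = -(\Delta\phi) |dx|^2$.
This is clear if $\phi = 0$. Otherwise identify $\R^2$ with $\C$ and put
$a = \partial_1 \phi - i \partial_2 \phi$. Substituting
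$\grad \phi = \bar a$, $d\phi(u) = \operatorname{Re}(a u')$ and
$u' \cdot v' = \operatorname{Re}(u' \overline{v'})$ in \eqref{G} gives
\[
G_\phi(u,v) = a \, u' v'.
\]
This product is associative, so $P(G_\phi) = 0$. Its trace form is
$2 \, d\phi$, so \eqref{G} gives
\[
L(G_\phi)(v,v) = \big( 2 \partial_v^2 \phi - |v'|^2 \Delta \phi \big)
- 2 \partial_v^2 \phi = - |v'|^2 \Delta \phi
\]
as distributions. This proves the claim.

Since $P$ is quadratic and $P(G_\phi) = 0$, the function $|P(\Gamma)|$
is at most a constant times $|E|(|E| + |d\phi|)$. Since $L$ is linear
and of first order, $L(\Gamma) = -(\Delta\phi)|dx|^2 + L(E)$ is a
measure. Now apply Proposition \ref{basic}.
\end{proof}

\begin{remark} \label{regular}
Suppose also that $\nabla$ is the Levi-Civita connection of a metric
that is smooth off a closed null set. Away from that set,
$\cR = L(\Gamma) + P(\Gamma)$ is the classical Ricci tensor $\Ric$.
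Hence $\Ric$ is the absolutely continuous part of $\cR$, and in
particular is locally integrable on all of $U$. It only remains to find
the singular part of $\cR$, which by \eqref{formula} is that of
$-(\Delta\phi)|dx|^2 + L(E)$.
\end{remark}

\subsection{Converse and lower bounds} \label{subsect3.3}

In \cite{Lott}, tameness is characterized by the hypothesis of
Proposition \ref{basic}, and the Ricci measure is constructed under a
lower bound on $Q$. We include both statements, with essentially Lott's
arguments. The second also shows that the lower bound holds for the
spaces of Proposition \ref{main}.

\begin{proposition} \label{converse}
Let $\nabla$ be tame, with $m > 1$.
\begin{enumerate}
\item In every chart, $\Gamma$ and $P(\Gamma)$ are locally integrable.
\item A Ricci measure exists if and only if there is a nonnegative
tensor-valued Radon measure $\mu$ with
$Q(V,V) \ge - \int_M \langle V, \mu V \rangle$ for all test fields $V$.
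\end{enumerate}
\end{proposition}
\begin{proof}
(1) Work on a relatively compact open subset of a chart. Taking $v$
constant there in \eqref{expansion} shows that $P(\Gamma)$ is
integrable. Then the second bracket is integrable for every $v$. It
equals $- \Pi^i_{jk} \partial_i(v^j v^k)$, where
$\Pi^i_{jk} = \Gamma^i_{jk} - \frac12 (\delta^i_j t_k + \delta^i_k t_j)$.
Polarizing and inserting $\partial_j$ and $z^i \partial_k$ shows that
$\Pi^i_{jk}$ is integrable. As $\Pi^i_{ik} = \frac{1-m}{2} t_k$, so are
$t$ and $\Gamma$.

(2) Given $\mu$ and a constant vector $\xi$, the distribution
$(L(\Gamma) + P(\Gamma) + \mu)(\xi,\xi)$ is nonnegative on squares of
smooth test functions, by \eqref{distribution}. A smooth test function
$f \ge 0$ is the limit of the squares $(\chi \sqrt{f + \epsilon})^2$,
where the cutoff $\chi$ is one on the support of $f$. So this
distribution is nonnegative, and hence is a measure. Thus $L(\Gamma)$ is
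a measure and Proposition \ref{basic} applies. Conversely, given $\cR$,
take $\mu = |\cR| \, \bar g$. Here $\bar g$ is a continuous metric, used
also to trivialize densities and to form the total variation.
\end{proof}

\section{Examples} \label{sect4}

We now prove the three parts of Proposition \ref{main} by choosing
$\phi$ and $E$ in Proposition \ref{criterion}.

\subsection{Surfaces} \label{subsect4.1}

By Reshetnyak's theorem \cite{Reshetnyak}, a surface $M$ of bounded
integral curvature has a conformal atlas in whose charts the metric is
$g = e^{2\phi}|dx|^2$, with $\phi$ a difference of subharmonic
functions. Its curvature measure is $dK = - \Delta \phi$. As in
\cite{Lott}, this atlas defines the test fields, and the Levi-Civita
connection is $G_\phi$. In such a chart $g(V,W)/\dvol_g = v \cdot w$,
which is a Lipschitz function.

\begin{proposition} \label{surface}
The connection is tame, and
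\begin{equation} \label{surfaceQ}
Q(V,W) = \int_M \frac{g(V,W)}{\dvol_g} \, dK.
\end{equation}
\end{proposition}
\begin{proof}
Locally $\phi$ is a harmonic function plus the convolution of $\log|x|$
with a compactly supported finite signed measure. Since
$\log |x| \in W^{1,1}_{loc}(\R^2)$, also $\phi \in W^{1,1}_{loc}$. Apply
Proposition \ref{criterion} with $E = 0$.
\end{proof}

\subsection{Glued manifolds} \label{subsect4.2}

Let $M$ be obtained from smooth Riemannian manifolds $M_1$ and $M_2$ by
identifying their boundaries isometrically. Denote the common boundary
by $X$, and its unit normal pointing into $M_1$ by $\nu$. Let
$A^{(i)}(u,v) = (\nabla_u v)^\perp$ be the second fundamental form of
$X$ in $M_i$, and let $H^{(i)}$ be its trace.

The normal exponential maps provide charts $(s,y)$ along $X$, with
$s > 0$ in $M_1$, which define the smooth structure of $M$. In them
$g = ds^2 + h_s$, where $h_s$ is continuous, and is smooth up to $s = 0$
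from each side. Along $X$, write $V = V^T + V^\perp$ for the tangential
and normal parts of $V$, and define a map from densities of $M$ to
densities of $X$ by $\cT(f \, |ds \, dy|) = f \, |dy|$.

\begin{proposition} \label{glue}
The Levi-Civita connection is tame, and
\begin{align} \label{glueQ}
Q(V,W) = {} & \int_{M_1} \Ric(V,W) + \int_{M_2} \Ric(V,W) \\
& + \int_X \cT \Big( \big\langle (A^{(1)} - A^{(2)})(V^T, W^T), \nu \big\rangle
+ \big\langle H^{(1)} - H^{(2)}, \nu \big\rangle
\langle V^\perp, W^\perp \rangle \Big). \notag
\end{align}
\end{proposition}
\begin{proof}
The symbols $\Gamma$ are locally bounded and are as in (A). So
Proposition \ref{criterion} and Remark \ref{regular} apply with
$\phi = 0$ and $E = \Gamma$. Give the coordinate $s$ the index $0$. By
\eqref{LP} and (A), the singular part of $L(\Gamma)(v,v)$ is $\delta(s)$
times the jump of
\[
\Gamma^0(v,v) - v^0 \, t(v).
\]
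The term $\Gamma^0(v,v) = - \frac12 (\partial_s h)(v^T,v^T)$ has
one-sided limits $\langle A^{(i)}(v^T,v^T), \nu \rangle$. The form
$t = \frac12 \, d \log \det h$ has continuous tangential components,
while $t_0 = \frac12 \tr_h \partial_s h$ has one-sided limits
$- \langle H^{(i)}, \nu \rangle$. The jump is therefore
\[
\big\langle (A^{(1)} - A^{(2)})(v^T,v^T), \nu \big\rangle
+ \big\langle H^{(1)} - H^{(2)}, \nu \big\rangle (v^0)^2. \qedhere
\]
\end{proof}

\subsection{Cones over a base} \label{subsect4.3}

Let $M \to B$ be a Euclidean vector bundle of rank $n \ge 2$, with a
compatible connection, over a Riemannian manifold $B$. The connection
splits each tangent vector of $M$ as $u = u^{\ver} + u^{\hor}$. Let $g_B$
be the pullback of the metric of $B$, and let $g_F(u,v)$ be the inner
product of $u^{\ver}$ and $v^{\ver}$. Write $r$ for the fiberwise norm
and $Z$ for the zero section. For $\alpha < 1$, put
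\[
g_0 = g_B + g_F, \qquad g = g_B + r^{-2\alpha} g_F.
\]
Then $g_0$ is smooth, and $(M,g)$ is a {\em family of cones}. We allow
$B$ to be a point.

A local orthonormal frame of the bundle and coordinates $y$ on $B$ give
a chart $(x,y)$ in which $r = |x|$ and
\begin{equation} \label{vertical}
u^{\ver} = u' + C(u'') x.
\end{equation}
Here $C$ is a smooth one-form on the base with values in skew-symmetric
matrices. Along $Z$, the $g_0$-normal part of $V$ is
$V^{\mathrm{nor}} = v' \sqrt{|dx \, dy|}$, and we define a map to
densities of $Z$ by $\cT(f \, |dx \, dy|) = f \, |dy|$.

\begin{proposition} \label{cone}
The Levi-Civita connection of $g$ is tame. For $n = 2$,
\begin{equation} \label{coneQ2}
Q(V,W) = \int_{M - Z} \Ric(V,W) + 2 \pi \alpha \int_Z
\cT \big( g_0(V^{\mathrm{nor}}, W^{\mathrm{nor}}) \big),
\end{equation}
and for $n > 2$,
\begin{equation} \label{coneQn}
Q(V,W) = \int_{M - Z} \Ric(V,W).
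\end{equation}
The integrals converge absolutely.
\end{proposition}
\begin{proof}
Put $\phi = - \alpha \log r$ and $E = \Gamma - G_\phi$. We will show that
on compact subsets of the chart, away from $Z$,
\begin{equation} \label{estimate}
|E| + r \, |\partial E| = O(r^{-\kappa}), \qquad
\kappa = \max(0, 2\alpha - 1) < 1.
\end{equation}

Assume this for the moment. If $n = 2$, then $|E|$, $|\partial E|$ and
$|E|(|E| + |d\phi|)$ are $O(r^{-1-\kappa})$, and so are locally
integrable. By (B), $E \in W^{1,1}_{loc}$. Proposition \ref{criterion}
and Remark \ref{regular} apply, and the singular part of $\cR$ is
$-(\Delta \phi)|dx|^2 = 2 \pi \alpha \, \delta(x) \, |dx|^2$. This is
\eqref{coneQ2}. If $n > 2$, then $|\Gamma|$, $|\Gamma|^2$ and
$|\partial \Gamma|$ are $O(r^{-2})$, and so are locally integrable. By
(B), $\Gamma \in W^{1,1}_{loc}$. We apply the same two statements to the
decomposition $\Gamma = G_0 + \Gamma$. There is no singular part, which
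gives \eqref{coneQn}.

To prove \eqref{estimate}, associate to a symmetric $2$-tensor $\sigma$
in the chart the product $[\sigma]$ defined, for constant vectors
$u,v,w$, by
\[
2 g_0 \big( [\sigma](u,v), w \big) =
\partial_u \sigma(v,w) + \partial_v \sigma(u,w) - \partial_w \sigma(u,v).
\]
Koszul's formula for $g = g_B + e^{2\phi} g_F$ says that
$\Gamma = [g]^{\hor} + e^{-2\phi} [g]^{\ver}$. Since
$x \cdot C(u'')x = 0$, the $g_0$-gradient of $\phi$ is the vertical
vector $\grad \phi = - \alpha x / r^2$. The Leibniz rule therefore gives
$[g] = [g_B] + e^{2\phi} [g_F] + e^{2\phi} \widetilde G$, where
\[
\widetilde G(u,v) = d\phi(u) \, v^{\ver} + d\phi(v) \, u^{\ver}
- (u^{\ver} \cdot v^{\ver}) \grad \phi.
\]
The values of $\widetilde G$ are vertical. Those of $[g_B]$ are
horizontal, because $g_B$ involves neither $x$ nor $dx$. Hence
\begin{equation} \label{split}
E = \big( [g_B] + [g_F]^{\ver} \big) + r^{-2\alpha} [g_F]^{\hor}
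+ \big( \widetilde G - G_\phi \big).
\end{equation}

The first of these three terms is smooth across $Z$. So is
$[g_F]^{\hor}$, and it vanishes on $Z$. Indeed, at a point of $Z$ a
horizontal vector $w$ has $w' = 0$, and \eqref{vertical} gives
\[
\partial_w g_F = 0, \qquad
\partial_u g_F(v,w) = v' \cdot C(w'') u',
\]
where the last expression is skew in $u$ and $v$. Finally,
$u^{\ver} = u'$ on $Z$, so $\widetilde G - G_\phi$ is a sum of the
derivatives $\partial_i \phi$ times smooth functions vanishing on $Z$.

Thus the entries of the last two terms of \eqref{split} are sums of
products $\psi f$. Here $f$ is smooth and vanishes on $Z$, while
$\psi(x)$ is smooth for $x \ne 0$ and homogeneous of degree
$d \in \{-2\alpha, -1\}$. Any such product satisfies
$|\psi f| + r \, |\partial(\psi f)| = O(r^{d+1})$. As
$d + 1 \ge -\kappa$, this proves \eqref{estimate}.
\end{proof}

Propositions \ref{surface}, \ref{glue} and \ref{cone} together prove
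Proposition \ref{main}.

\begin{example}
Taking $B$ to be a point gives the single cone $|x|^{-2\alpha}|dx|^2$ on
$\R^n$. For $n = 2$ it is flat off the origin, so
$Q(V,W) = 2 \pi \alpha \, v(0) \cdot w(0)$. For $n > 2$ the origin
carries no mass.
\end{example}

\subsection{Remarks} \label{subsect4.4}

\begin{remark}
Equation \eqref{split} is a version, with a nonconstant factor, of the
description of the connection under the canonical variation of a
Riemannian submersion \cite[Section 9.G]{Besse}. The curvature of the
bundle is contained in its first two terms. We did not need to identify
it, since \eqref{estimate} keeps these terms from contributing any mass
along $Z$.
\end{remark}

\begin{remark}
The restriction $n \ge 2$ for families of cones is implicit in
\cite{Lott}, and is necessary. If $n = 1$ then $C = 0$ and
$\Gamma^1_{11} = -\alpha/x$. For $\alpha \neq 0$ and $\dim B > 0$, this
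connection is not tame, by Proposition \ref{converse}(1). If $n = 1$ and
$B$ is a point, then $q$ is identically zero and tameness is trivial.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Besse} A. Besse, {\em Einstein Manifolds}, Springer, Berlin
(1987).

\bibitem{deBorbon} M. de Borbon, Local classification of chsc K\"ahler
metrics with cone singularities, arXiv:2609.11760 (2026).

\bibitem{Dubrovin} B. Dubrovin, Geometry of 2D topological field
theories, in {\em Integrable Systems and Quantum Groups}, Lecture Notes
in Math. 1620, Springer, Berlin (1996), 120--348.

\bibitem{FS} D. Fursaev and S. Solodukhin, On the description of the
Riemannian geometry in the presence of conical defects, Phys. Rev. D 52
(1995), 2133--2143.

\bibitem{Garfinkle} D. Garfinkle, Metrics with distributional curvature,
Class. Quantum Grav. 16 (1999), 4101--4109.

\bibitem{GT} R. Geroch and J. Traschen, Strings and other distributional
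sources in general relativity, Phys. Rev. D 36 (1987), 1017--1031.

\bibitem{Israel} W. Israel, Singular hypersurfaces and thin shells in
general relativity, Nuovo Cimento B 44 (1966), 1--14.

\bibitem{Lott} J. Lott, Ricci measure for some singular Riemannian
metrics, Math. Ann. 365 (2016), 449--471; arXiv:1503.04725.

\bibitem{Reshetnyak} Yu. Reshetnyak, Two-dimensional manifolds of
bounded curvature, in {\em Geometry IV}, Encyclopaedia Math. Sci. 70,
Springer, Berlin (1993), 3--163.

\bibitem{Traschen} J. Traschen, Codimension two branes and
distributional curvature, arXiv:0809.2923 (2008).

\end{thebibliography}

\end{document}
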